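\documentclass[11pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{geometry}

\begin{document}

\title{The Cosmological Constant of the Poincar\'e Gauge Theory\\
 Emerging Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In an isotropic universe, the purely quadratic Poincar\'e Gauge Theory admits a constant curvature
scalar that plays the role of a cosmological constant. We show that this effect requires neither
symmetry nor vanishing spin. For a six-parameter family of Lagrangians, every oriented, globally
hyperbolic solution of Einstein's equations with that constant and any spinless matter is completed
by a smooth torsion to a global solution of the gauge theory. With an additional square of the axial
torsion, as in von der Heyde's Lagrangian, the completion exists near every compact spacelike
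hypersurface, and Dirac matter is admitted as well.
\end{abstract}
\vspace{5mm}

In the Poincar\'e Gauge Theory (PGT), the gravitational field consists of a tetrad and an independent
Lorentz connection. We adopt the conventions of von der Heyde \cite{vdh}, with
$g_{\alpha\beta}=\mathrm{diag}(1,-1,-1,-1)$ and $A=\det A_i{}^\alpha$, and write the potentials as
1-forms $\vartheta^\alpha=A_i{}^\alpha dx^i$ and $\omega^\alpha{}_\beta=A_{i\beta}{}^\alpha dx^i$.
Torsion and curvature are
\begin{equation}
\begin{split}
 T^\alpha&=d\vartheta^\alpha+\omega^\alpha{}_\beta\wedge\vartheta^\beta
   =\tfrac12F_{ij}{}^\alpha\,dx^i\wedge dx^j\,,\\
 \Omega^\alpha{}_\beta&=d\omega^\alpha{}_\beta+\omega^\alpha{}_\gamma\wedge\omega^\gamma{}_\beta
   =\tfrac12F_{ij\beta}{}^\alpha\,dx^i\wedge dx^j\,.
\end{split}
\end{equation}
All fields are smooth, and spacetime is oriented and time oriented. With
$F_{\alpha\beta}:=F_{\alpha\gamma}{}^\gamma{}_\beta$, $F:=F_\alpha{}^\alpha$, and
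\[
 \tau_1:=F_{\alpha\beta\gamma}F^{\alpha\beta\gamma}\,,\qquad
 \tau_2:=F_{\alpha\beta\gamma}F^{\gamma\beta\alpha}\,,\qquad
 \tau_3:=F_{\alpha\beta}{}^\beta F^{\alpha\gamma}{}_\gamma\,,
\]
the Lagrangian of \cite{vdh} is $\mathcal V=\mathcal L+A\,(L_t+L_r)$, where $\mathcal L$ describes matter and
\begin{equation}\label{lag}
\begin{split}
 L_t&=-\tfrac14k_1\tau_1+\tfrac12k_2\tau_2+\tfrac12k_3\tau_3\,,\\[1mm]
 L_r&=F_{\alpha\beta\gamma\delta}\bigl(-\tfrac14k_4F^{\alpha\beta\gamma\delta}
   -\tfrac14k_5F^{\gamma\delta\alpha\beta}+k_6F^{\alpha\gamma\beta\delta}\bigr)
   +F_{\alpha\beta}\bigl(k_7F^{\beta\alpha}+k_8F^{\alpha\beta}\bigr)+k_9F^2.
\end{split}
\end{equation}
There is no linear curvature term and no cosmological term. Nevertheless, for a Robertson-Walker
universe with spinless matter, \cite{vdh} obtains $F=-4\Lambda$ and Friedmann's equations with the
cosmological constant
\begin{equation}\label{Lam}
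 \Lambda:=\frac{3\,kt}{4\,kr}\,,\qquad kt:=\tfrac12(-k_1+k_2+3k_3)\,,\qquad
 kr:=k_4+k_5-2k_6-4k_7-4k_8-12k_9\,.
\end{equation}
We assume $kt\neq0$ and $kr\neq0$ throughout.\bigskip

In \cite{vdh}, a constant $F$ is expected only for highly symmetric and spinless configurations.
The isotropic case has since been studied in detail \cite{iso}. Beyond it, the double duality ansatz
reduces the field equations to Einstein's equations and a nonlinear system for the torsion, but to our
knowledge this system has been solved only for special classes of metrics \cite{dd}. We shall solve it
for arbitrary metrics. To this end we impose the two conditions
\begin{equation}\label{cond}
 k_1-k_2=k_3\,,\qquad k_5=k_6+k_7+k_8\,,\qquad\hbox{and put}\quad ka:=\tfrac12(k_1+k_2)\,.
\end{equation}
They leave seven of the nine constants free and do not restrict $kt$ or $kr$. Von der Heyde's special
Lagrangian ($k_1=k_3=1/l^2$, $k_4=1/k^2$, all other $k_n$ zero) satisfies them, with $ka=kt/2$.

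The reduction itself amounts to completing a square. Let a ring denote Levi-Civita quantities, and let
$B_{\alpha\beta\gamma}:=F_{[\alpha\beta\gamma]}$ be the axial torsion. Squares of tensors mean full
contractions. We have $B^2=(\tau_1-2\tau_2)/3$ and, up to a divergence,
$F\simeq\mathring F+\frac14\tau_1+\frac12\tau_2-\tau_3$. The first condition in (\ref{cond}) thus gives
\begin{equation}\label{Lt}
 L_t\simeq\tfrac12kt\,(\mathring F-F)-\tfrac34ka\,B^2.
\end{equation}
Regard the curvature as a linear map of 2-forms, and let $\Pi\Omega$ be the part that commutes with the
Hodge dual. It comprises the Weyl tensor, $F_{[\alpha\beta]}$, the pseudoscalar, and $F$. The
anticommuting part consists of the traceless symmetric Ricci tensor $S$ and a traceless tensor $Y$
that changes sign under exchange of its index pairs. The two parts contain inequivalent Lorentz
representations, so no quadratic invariant mixes them. On the anticommuting part,
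$F_{[\alpha\beta\gamma\delta]}=0$ implies
$4F_{\alpha\beta\gamma\delta}F^{\alpha\gamma\beta\delta}=
F_{\alpha\beta\gamma\delta}(F^{\alpha\beta\gamma\delta}+F^{\gamma\delta\alpha\beta})$.
There, $L_r$ and the Euler invariant
$E:=F_{\alpha\beta\gamma\delta}F^{\gamma\delta\alpha\beta}-4F_{\alpha\beta}F^{\beta\alpha}+F^2$ reduce to
\[
 L_r=\bigl(k_6+k_7+k_8-\tfrac12(k_4+k_5)\bigr)S^2-\tfrac14(k_4-k_5)\,Y^2\,,\qquad E=-2S^2-Y^2.
\]
By the second condition in (\ref{cond}), $L_r-\frac14(k_4-k_5)E$ is therefore a quadratic form $Q$ in
$\Pi\Omega$ alone. The scalar decouples in $Q$ by parity, and evaluation on a tensor of constant
curvature shows that it contributes $-kr\,F^2/12$. Hence
\begin{equation}\label{X}
 X^{\alpha\beta}:=\Pi\Omega^{\alpha\beta}+\tfrac13\Lambda\,\vartheta^\alpha\wedge\vartheta^\beta
 \qquad\Longrightarrow\qquad Q(X)=Q(\Pi\Omega)-\tfrac12kt\,F-kt\,\Lambda\,,
\end{equation}
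because the scalar part of $X$ is $F+4\Lambda$.

For matter we take $\mathcal L=\mathring{\mathcal L}+A\,s^{\alpha\beta\gamma}B_{\alpha\beta\gamma}$, where
$\mathring{\mathcal L}$ and the totally antisymmetric tensor $s$ do not contain the connection. This covers
spinless matter ($s=0$) and minimally coupled Dirac fields. We put $b:=2s/(3\,ka)$. If $ka=0$, we admit
only spinless matter and put $b:=0$. Since $AE$ is a divergence, (\ref{Lt}) and (\ref{X}) yield
\begin{equation}\label{square}
 \mathcal V\simeq\mathcal V_E+A\,Q(X)-\tfrac34ka\,A\,(B-b)^2,\qquad
 \mathcal V_E:=\mathring{\mathcal L}+\tfrac12kt\,A\,(\mathring F+2\Lambda)+\tfrac34ka\,A\,b^2.
\end{equation}
The connection is absent from $\mathcal V_E$. For $s=0$, it is the Lagrangian of General Relativity (GR)
with $8\pi G=1/kt$ and the constant (\ref{Lam}). Otherwise it also contains a spin contact term of the
Einstein-Cartan type. The two squares have vanishing first variation wherever
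\begin{equation}\label{sys}
 X=0\,,\qquad ka\,(B-b)=0\,.
\end{equation}
So a solution of the field equations of $\mathcal V_E$, together with a connection satisfying (\ref{sys}),
solves all field equations of the PGT and has $F=-4\Lambda$.\bigskip

Our results are the following three statements. In the first two, the metric need not satisfy any
field equation.
\begin{itemize}
\item[(I)] \textit{For every globally hyperbolic metric, $X=0$ has a smooth solution $\omega$ on the whole
spacetime. Its values at the points of a spacelike Cauchy surface can be prescribed arbitrarily.}
\item[(II)] \textit{For every metric and every totally antisymmetric tensor $b$, each compact subset of a
spacelike hypersurface has a neighbourhood on which the equations $X=0$ and $B=b$ have a common smooth
solution $\omega$.}
\item[(III)] \textit{Assume (\ref{cond}), $ka=0$, and $s=0$. If a globally hyperbolic solution of the PGT has
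$X=0$ on one spacelike Cauchy surface, then $F=-4\Lambda$ and Einstein's equations with the constant
$\Lambda$ hold everywhere.}
\end{itemize}
For $ka=0$, the metrics and matter fields occurring in (III) are thus \textit{exactly} the globally
hyperbolic solutions of GR with the constant (\ref{Lam}). For $ka\neq0$, every solution of
$\mathcal V_E$, with or without spin, becomes a solution of the PGT on the neighbourhoods given by (II).\bigskip

In order to prove (I), we write the spacetime as $\mathbb R\times\Sigma$ with the metric $N^2dt^2-h_t$,
such that all slices are Cauchy surfaces and $t=0$ is the given one \cite{split}. An oriented 3-manifold
is parallelizable, so we can fix a global tetrad. We identify the proper orthochronous Lorentz group with
$SO(3,\mathbb C)$ and its Lie algebra with $\mathbb C^3$. Then $\vartheta^\alpha\wedge\vartheta^\beta$
becomes a basis $\sigma^1,\sigma^2,\sigma^3$ of the self-dual 2-forms, and $\Pi$ takes the self-dual part of a
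$\mathbb C^3$-valued 2-form. Define a complex $3\times3$ matrix $M(\omega)$ by
\begin{equation}
 \Pi\Omega^j=-\tfrac13\Lambda\,M^j{}_k\,\sigma^k .
\end{equation}
The equation $X=0$ means $M=1$. If a local Lorentz transformation $w^{-1}$ is applied to the connection
\textit{but not to the tetrad}, $M$ changes into $w^{-1}M$. It therefore suffices to achieve
$M\in SO(3,\mathbb C)$. We shall do this with a rapidly oscillating $w$ \cite{ci}.

The self-dual part of a complex 2-form $\Phi$ corresponds one-to-one to the spatial 1-form
$\partial_t\lrcorner\,\Phi\pm iN*_h\Phi_{\rm spatial}$, the sign being fixed by the orientation. For a
$\mathbb C^3$-valued 1-form $a$ without $dt$ component, the equation $M(\omega+a)-M(\omega)=\Delta$ consequently reads
\begin{equation}\label{hyp}
 \partial_ta\pm iN\,\mathrm{curl}\,a+\ell_1(a)+\ell_2(a,a)=\mathcal J\Delta\,.
\end{equation}
Here $\ell_1$ and $\mathcal J$ are linear, $\ell_2$ is bilinear, and none of them differentiates its
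arguments. The coefficient matrices of $i\,\mathrm{curl}$ are Hermitian. So (\ref{hyp}) is a semilinear
symmetric hyperbolic system, with the characteristic speeds $0$ and $\pm1$ \cite{pde}.

Next we need loops in $SO(3,\mathbb C)$ with an arbitrary mean value. Choose a basis $z_1,z_2,z_3$ of
$\mathbb C^3$ with $z_p\cdot z_p=0$, and let $L_p$ be the antisymmetric matrix of the cross product with
$z_p$. Then
\[
 L_p^3=0\,,\qquad L_pL_q=z_qz_p^{\mathsf T}-(z_p\cdot z_q)\,1\,.
\]
The map $W\mapsto W-(\mathrm{tr}\,W)\,1$ is invertible, so the nine products $L_pL_q$ form a basis of the
complex $3\times3$ matrices. Further, there are smooth complex functions $f,\tilde f$ of a phase $\varphi$,
supported in any given interval, such that
\begin{equation}\label{mom}
 \int f^{\,j}\tilde f^{\,k}\,d\varphi=\delta_{j1}\,\delta_{k1}\qquad
 \hbox{for }\;0\le j,k\le2\,,\quad(j,k)\neq(0,0)\,.
\end{equation}
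To see this, take six disjoint translates of a real bump function, and weight them in $(f,\tilde f)$ with
the pairs $(\zeta,\zeta^{-1})$ and $(\zeta,i\zeta^{-1})$, where $\zeta^3=1$. The integral then contains the
factor $(1+i^k)\sum_\zeta\zeta^{j-k}$, which is nonzero only for $j=k=1$. A rescaling of $\tilde f$ gives
(\ref{mom}). We choose nine such pairs $f_{pq},\tilde f_{pq}$ in disjoint closed subintervals of $(0,1)$ and
extend them with period 1. For any functions $\chi(x)$ and $c_{pq}(x)$, put
\begin{equation}\label{loop}
 w(x,\varphi):=\prod_{p,q}\exp\bigl(\chi\,f_{pq}\,L_p\bigr)\,\exp\bigl(c_{pq}\,\tilde f_{pq}\,L_q\bigr)
 \;\in SO(3,\mathbb C)\,.
\end{equation}
At each $\varphi$ at most one pair of factors differs from 1, and $w=1$ near $\varphi=0$. The exponential
series terminate after the quadratic term, so that (\ref{mom}) implies
\begin{equation}\label{mean}
 \int_0^1w\,d\varphi=1+\chi\sum_{p,q}c_{pq}\,L_pL_q\,.
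\end{equation}

Now exhaust the spacetime by compact sets $D_n\subset\mathrm{int}\,D_{n+1}$, with $D_0=D_1=\emptyset$, such
that $D_n$ contains all causal curves joining any of its points to $t=0$. This is possible by global
hyperbolicity. Let $\omega_0$ be any connection with the prescribed values at $t=0$. Suppose that $\omega_n$ is
smooth everywhere and that $M_n:=M(\omega_n)$ equals 1 on $D_{n+1}$. Expand $M_n-1=\sum c_{pq}L_pL_q$,
and choose $\chi=0$ on $D_n$ and $\chi=1$ outside $D_{n+1}$. By (\ref{mean}), the loop (\ref{loop}) has the mean
value $M_n$ everywhere, and it equals 1 on $D_n$. With a compactly supported function $\rho$ equal to 1 on
$D_{n+2}$, we solve (\ref{hyp}) for
\begin{equation}\label{source}
 \Delta=\rho(x)\,\bigl(w(x,\lambda t)-M_n(x)\bigr)\,,\qquad a|_{t=0}=0\,.
\end{equation}
Fix $t_1$ such that $|t|<t_1$ on $D_{n+2}$. We claim that $a$ exists for $|t|\le t_1$ if the frequency
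$\lambda$ is large. The function
\[
 u(x,\varphi):=\rho\,\mathcal J\int_0^\varphi\bigl(w(x,\varphi')-M_n(x)\bigr)\,d\varphi'
\]
is periodic in $\varphi$. The substitution $a=\lambda^{-1}u(x,\lambda t)+a'$ cancels the right-hand side of
(\ref{hyp}). It leaves a source and an additional linear coefficient that are $O(1/\lambda)$, together with
all their spatial derivatives. By finite propagation speed, $a'$ is supported for $|t|\le t_1$ in a compact
set independent of $\lambda$. The Sobolev space $H^2$ is an algebra in three dimensions, so the
energy inequality for $y(t):=\|a'(t)\|_{H^2}$ gives
\begin{equation}
 y(t)\le C\,\Bigl|\int_0^t\bigl(y+y^2+1/\lambda\bigr)\,dt'\Bigr|\,,
\end{equation}
with $C$ independent of $\lambda\ge1$. As long as $y\le1$, Gronwall's lemma yields
$y\le e^{2Ct_1}/\lambda$. For $\lambda>e^{2Ct_1}$ the value 1 is never reached. Then $a$ stays bounded and
continues smoothly to $|t|\le t_1$, as claimed.

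Multiply $a$ by a cutoff in $t$ that equals 1 near $D_{n+2}$ and is supported in $|t|<t_1$. Let
$\omega_{n+1}$ be the transform of $\omega_n+a$ by $w(x,\lambda t)^{-1}$. On $D_{n+2}$ we have
$M(\omega_n+a)=w$, hence $M(\omega_{n+1})=1$. On $D_n$ we have $w=1$ and $\Delta=0$, hence $a=0$ by
causality. Thus $\omega_{n+1}=\omega_n$ in the interior of $D_n$. The two connections also agree at $t=0$,
where $a=0$, $w=1$, and $dw=0$. The sequence $\omega_n$ is eventually constant on every compact set, and its
limit proves (I).\bigskip

Statement (III) rests on the same hyperbolic operator. Write the variation of $Q$ at fixed tetrad as the full
contraction of $\delta\Omega$ with a tensor $P=\Pi P$, which is linear in $X$. For $ka=0$, the field equation of
the connection following from (\ref{square}) is $D*P=0$. The three complex 2-forms $P^j$ are self-dual, so
this means $DP^j=0$. Self-duality also expresses the spatial part of $P^j$ by $\partial_t\lrcorner\,P^j$.
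The components of $DP^j=0$ that contain $dt$ then form a linear homogeneous system for
$\partial_t\lrcorner\,P^j$, with a principal part of the form (\ref{hyp}). As $P$ vanishes at $t=0$, it
vanishes everywhere. Its scalar part is proportional to $kr\,(F+4\Lambda)$. Moreover, $P=0$ makes
$A\,Q(X)$ stationary under all variations, so the remaining field equations are those of $\mathcal V_E$.\bigskip

We turn to (II). The oscillating transformation is of no direct use here, since it changes the axial torsion.
Take Gaussian coordinates, with $\vartheta^0=dt$ and spatial $\vartheta^1,\vartheta^2,\vartheta^3$. We may
assume that the hypersurface $\Sigma$ is closed: otherwise we enclose the compact set in a compact domain,
double this domain, and extend $h_t$ and $b$ arbitrarily. Let $K:=\omega-\mathring\omega$, so that
$T^\alpha=K^\alpha{}_\beta\wedge\vartheta^\beta$, and define
\[
 Z(K):=K_{\alpha\beta}\wedge\vartheta^\alpha\wedge\vartheta^\beta=-\vartheta_\alpha\wedge T^\alpha .
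\]
The condition $B=b$ says that $Z(K)$ equals a given 3-form $Z_o$. Exterior differentiation gives the
Nieh-Yan identity \cite{ny},
\begin{equation}\label{NY}
 dZ(K)=X_{\alpha\beta}\wedge\vartheta^\alpha\wedge\vartheta^\beta-T_\alpha\wedge T^\alpha ,
\end{equation}
where $X$ may replace $\Omega$ because only the pseudoscalar contributes. The system therefore
contains a hidden algebraic constraint,
\begin{equation}\label{TT}
 T_\alpha\wedge T^\alpha=-dZ_o\,.
\end{equation}
We shall find an open set of torsion values in which the linearized constraint becomes part of a symmetric
hyperbolic system.

For a covector $\xi$ and a 2-form
$\varepsilon=\frac12\varepsilon_{\alpha\beta}\,\vartheta^\alpha\wedge\vartheta^\beta$, put
\begin{equation}
 m(\xi,\varepsilon):=\xi\wedge\varepsilon_{\alpha\beta}\,T^\alpha\wedge\vartheta^\beta ,
\end{equation}
identifying 4-forms with scalars by means of the volume form. Since
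$T^{[\alpha}\wedge\vartheta^{\beta]}=0$ implies $T=0$, the map $T\mapsto m$ is an isomorphism of
24-dimensional spaces. Also
$m(\vartheta_\gamma,\vartheta^\gamma\wedge\xi)=\vartheta_\gamma\wedge T^\gamma\wedge\xi$, so the trace of $m$
is the axial torsion. With $\mu,\nu$ running over $0,2,3$, we define a reference torsion $T_*$, and the
corresponding $K_*$, by
\begin{equation}\label{ref}
 m_*(\xi,\varepsilon)=q_*^{\mu\nu}\,\xi_\mu\,\varepsilon_{1\nu}\,,\qquad
 (q_*^{\mu\nu})=\begin{pmatrix}1&3&0\\1&2&0\\0&0&-1\end{pmatrix}.
\end{equation}
The Minkowski trace of $q_*$ is zero, so $T_*$ has no axial part. The reflection of $\vartheta^3$ preserves
$m_*$ and hence preserves $T_*$ up to sign. Therefore the pseudoscalar $T_{*\alpha}\wedge T_*^\alpha$ vanishes too.

For $T$ near $T_*$ we now construct a coframe $(\vartheta^0,n,y^2,y^3)$ depending smoothly on $T$. First we
solve the three equations $m(n,n\wedge\vartheta^\nu)=0$ for $n=\vartheta^1+n_\mu\vartheta^\mu$. At $m_*$ they
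hold for $n_\mu=0$, with the invertible Jacobian $q_*$, so the implicit function theorem applies. The
functional $m(n,\cdot)$ then annihilates all 2-forms $n\wedge\xi$. Hence there is a unique
$\eta=\eta_\mu\vartheta^\mu$, equal to zero at $m_*$, for which
\begin{equation}
 m'(\xi,\varepsilon):=m(\xi,\varepsilon)+\eta\wedge\xi\wedge\varepsilon
 \qquad\hbox{satisfies}\qquad m'(n,\cdot)=0\,.
\end{equation}
Put $q(\xi,\xi'):=m'(\xi,n\wedge\xi')$, $\,y^2:=\vartheta^2-\vartheta^0$, and
$y^3:=\vartheta^3-v\,\vartheta^0$. We fix $v$ by the linear equation $q(y^2,y^3)=q(y^3,y^2)$. It is solvable
because $q_*^{02}\neq q_*^{20}$, and it gives $v=0$ at $m_*$. In the rest of this paragraph, components of
$q$ and $\xi$ refer to the new coframe, and $I,J=2,3$. At $m_*$ we find $q^{00}=1$ and
$q^{IJ}=-\delta^{IJ}$. Near $m_*$, therefore, $q^{00}$ is positive, and $q^{IJ}$ is symmetric and negative
definite. Let $V$ be the vector with $\vartheta^0(V)=1$ and $n(V)=y^I(V)=0$. Let
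$\Theta:=y^2\wedge y^3+c_J\,n\wedge y^J$, with $c_J$ determined by $m'(y^I,\Theta)=0$. For the 2-forms
\begin{equation}\label{eps}
 \varepsilon=n\wedge(\,p_0\,\vartheta^0+p_I\,y^I\,)+r\,\Theta
\end{equation}
we obtain
\begin{align}
 V\lrcorner\,(\xi\wedge\varepsilon)&=(\xi_0\,p_I-\xi_I\,p_0)\;n\wedge y^I+\xi_0\,r\,\Theta\,,\label{s1}\\
 m'(\xi,\varepsilon)&=\xi_0\bigl(q^{00}p_0+q^{0I}p_I+m'(\vartheta^0,\Theta)\,r\bigr)
   +\xi_I\bigl(q^{I0}p_0+q^{IJ}p_J\bigr).\label{s2}
\end{align}
Use the three components of (\ref{s1}) to remove $\xi_0p_I$ and $\xi_0r$ from (\ref{s2}), and multiply the first
two of them by $-q^{IJ}$. These invertible row operations produce the matrix
\begin{equation}\label{symb}
 \begin{pmatrix}
  q^{00}\xi_0+(q^{0I}+q^{I0})\,\xi_I&q^{IJ}\xi_I&0\\[1mm]
  q^{IJ}\xi_J&-q^{IJ}\xi_0&0\\[1mm]
  0&0&\xi_0
 \end{pmatrix}
\end{equation}
acting on $(p_0,p_J,r)$. It is symmetric, and positive definite for $\xi=dt$. A positive factor in $T$ merely
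rescales $\eta$ and $q$. So the construction works on an open cone $\mathcal U$ around $T_*$.

The next step is a solution to infinite order at $t=0$. Let $K_{t\alpha\beta}$ denote the $dt$ components of
$K$. With a large constant $\lambda$, we set $K_{t02}$ and $K_{t03}$ equal to those of $\lambda K_*$. The
equation $\partial_t\lrcorner\,(Z(K)-Z_o)=0$ determines $K_{t12},K_{t13},K_{t23}$ algebraically from the spatial
part of $K$. Equation (\ref{TT}) is affine in the remaining component $K_{t01}$, with the coefficient
$2m(\vartheta^0,\vartheta^0\wedge\vartheta^1)$, and determines it wherever this coefficient is nonzero.
As initial value of the spatial part we take that of $\lambda K_*$, plus the totally antisymmetric tensor needed
for the spatial component of $Z(K)=Z_o$. The coefficient is then $2\lambda+O(1)$. Since $Z(K_*)=0$ and
$T_{*\alpha}\wedge T_*^\alpha=0$, we get $K=\lambda K_*+O(1)$ uniformly on $\Sigma$. Hence
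$T\in\mathcal U$ at $t=0$ if $\lambda$ is large.

The $K_{t\alpha\beta}$ are now smooth pointwise functions of the spatial part of $K$. The equation $X=0$
expresses the time derivative of this spatial part by $K$ and its spatial derivatives, so it fixes all Taylor
coefficients in $t$. By Borel's lemma they belong to a smooth field, for which $X$ vanishes to infinite order at
$t=0$. By (\ref{NY}) and (\ref{TT}), so does $d(Z(K)-Z_o)$. The form $Z(K)-Z_o$ has no $dt$ component and is
zero at $t=0$, hence it too vanishes to infinite order. We remove it by a totally antisymmetric correction of
$K$. The result is a field $\bar K$ on a slab $|t|\le t_o$, with torsion in $\mathcal U$, with
$Z(\bar K)=Z_o$ exactly, and with $X(\bar K)$ vanishing to infinite order at $t=0$.

Consider the map $K\mapsto X(K)$ on the fields over this slab that satisfy $Z(K)=Z_o$ and $T\in\mathcal U$. A
right inverse of its derivative must produce, for any $\Phi=\Pi\Phi$, a 1-form $\kappa_{\alpha\beta}$ with
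$\Pi D\kappa=\Phi$ and $Z(\kappa)=0$. We put $\kappa=a+D\varepsilon$, with a spatial $a$ and with
$\varepsilon$ of the form (\ref{eps}), and solve
\begin{align}
 &\Pi\bigl(Da+[\Omega,\varepsilon]\bigr)=\Phi\,,\label{l1}\\
 &V\lrcorner\,Z(\kappa)=0\,,\qquad
 2\,\kappa_{\alpha\beta}\wedge T^\alpha\wedge\vartheta^\beta+\eta\wedge Z(\kappa)
   =\Phi_{\alpha\beta}\wedge\vartheta^\alpha\wedge\vartheta^\beta ,\label{l2}
\end{align}
with $a=\varepsilon=0$ at $t=0$. Equation (\ref{l1}) is $\Pi D\kappa=\Phi$. It contains no derivative of
$\varepsilon$, and its principal part in $a$ is that of (\ref{hyp}). The equations (\ref{l2}) contain no
derivative of $a$, and their symbols in $\varepsilon$ are twice (\ref{s1}) and (\ref{s2}). By (\ref{symb}), the
whole linear system for $(a,p_0,p_I,r)$ is symmetric hyperbolic, and it has a unique smooth solution on the slab.
The linearization of (\ref{NY}) now gives
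\[
 dZ(\kappa)=\Phi_{\alpha\beta}\wedge\vartheta^\alpha\wedge\vartheta^\beta
   -2\,\kappa_{\alpha\beta}\wedge T^\alpha\wedge\vartheta^\beta=\eta\wedge Z(\kappa)\,.
\]
Since $V\lrcorner\,Z(\kappa)=0$, the Lie derivative of $Z(\kappa)$ along $V$ equals $\eta(V)\,Z(\kappa)$.
At $t=0$ the spatial part of $\kappa$ vanishes, and with $V\lrcorner\,Z(\kappa)=0$ this makes $Z(\kappa)$ zero
there. All integral curves of $V$ meet $t=0$, so $Z(\kappa)=0$ throughout.

We have thus found a right inverse. The coefficients of (\ref{l1},\,\ref{l2}) are smooth functions of $K$ and
its first derivatives. The standard estimates for linear symmetric hyperbolic systems \cite{pde} give,
locally uniformly in $K$ and with a fixed $j_o$,
\[
 \|\kappa\|_{C^j}\le C_j\,\bigl(\,\|\Phi\|_{C^{j+j_o}}+\|K\|_{C^{j+j_o}}\,\|\Phi\|_{C^{j_o}}\bigr)\,,
\]
and likewise for $a$ and $\varepsilon$. So the right inverses form a smooth tame family, and by the Nash-Moser
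theorem \cite{nm} the image of the map contains a $C^\infty$ neighbourhood of $X(\bar K)$. Because
$X(\bar K)$ vanishes to infinite order at $t=0$, it is a $C^\infty$ limit of fields that vanish identically near
$t=0$. One of these fields equals $X(K)$ for some $K$ with $Z(K)=Z_o$. This proves (II).\bigskip

The cosmological solution of \cite{vdh} is the isotropic case of (\ref{sys}), in which only the scalar part of
$X$ survives. It does not need the conditions (\ref{cond}), for the following reason. Without them, the calculation
leading to (\ref{square}) changes the coefficient of $B^2$ and leaves two further squares, those of $Y$ and of the
tensor part of the torsion, and all three quantities vanish in that model. For general metrics some
restriction of the constants is unavoidable in this mechanism. A torsion without tensor part is built from two
vectors and cannot alter the Weyl part of the curvature. So if $k_1-k_2\neq k_3$ and $Q$ contains the Weyl
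square, all the squared quantities can vanish only for conformally flat metrics.

Within (\ref{cond}), the same constant $\Lambda$ governs inhomogeneous universes, collapsing stars, and
gravitational waves. For von der Heyde's Lagrangian it has the value $3k^2/(4l^2)$ also in the presence of
Dirac spin. We have not decided whether (II) holds globally in time, or whether the second condition in
(\ref{cond}) can be dropped. Statement (III) says that the constant scalar is preserved by the evolution from
data with $X=0$. It does not say that other initial data approach this value.\bigskip

The construction also shows how little the metric determines the torsion. Let $ka=0$, let $\Sigma$ be closed,
and choose the $D_n$ with $n\ge2$ as slabs in $t$. In the $n$-th step of the proof of (I), $a$ tends to zero as
$\lambda\to\infty$, whereas $dw$ grows like $\lambda$. The torsion between $D_n$ and $D_{n+1}$ can thus be made
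arbitrarily large, and the later steps leave it unchanged. Where \cite{vdh} lists three torsion fields for the
metric of a point mass, we find infinitely many smooth global ones for every spatially closed, globally
hyperbolic solution of GR with the constant $\Lambda$, all coinciding for as long a time as we please.
On this branch the theory predicts the metric and the scalar $F$, but not the torsion \cite{free}.

\end{document}
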